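# Solving Complete Boolean CSPs with Minimum Violations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a complete instance of a Boolean constraint satisfaction problem (CSP), every set of $k$ variables carries one nontrivial constraint, and we seek an assignment that violates as few constraints as possible. Anand, Lee and Sharma (SODA '25) asked how well such problems can be approximated. Chae, Fan, Lee and Lee recently gave a nearly optimal answer for symmetric predicates.

We classify the problem for every set of Boolean predicates applied to literals. It has a PTAS, or is APX-hard with a constant-factor approximation, or is equivalent to one of Min UnCut, Min 2CNF Deletion and Nearest Codeword, or has a polynomial approximation threshold. Three of these six cases do not arise for symmetric predicates.

Our main tool is a randomized black-box reduction from complete instances to general instances of smaller arity. It anchors the solution at the variables with the fewest violations, following an idea that Kipouridis used to fit tree metrics.

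## 1 Introduction

Many tasks in data analysis start with one noisy observation for every small group of objects, and ask for a global explanation that contradicts few observations. Correlation Clustering, ranking from a tournament and fitting a tree to pairwise distances all have this form. Having an observation for *every* group often makes such problems much easier to approximate.

Boolean constraint satisfaction is a basic setting in which to ask how much this completeness helps. Density alone is not enough, since a hard instance of 3-SAT can be made dense by adding dummy variables [3]. In contrast, the satisfiability of a complete instance can always be decided in polynomial time [2]. Here we determine what completeness gives when the instance is not satisfiable.

### 1.1 Problem Definitions

Fix $k\ge2$. A *language* $\Gamma$ is a set of predicates on $k$ Boolean inputs, none of them always true, that is closed under permuting and negating inputs. A *constraint* applies a predicate to distinct variables, which form its *scope*. Hidden constants may depend on $k$ and $\Gamma$.

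**Definition 1.** An instance of *Complete Min-CSP*$(\Gamma)$ consists of a set $V$ of $n\ge k$ variables and, for every $S\in\binom Vk$, one constraint with scope $S$ and predicate in $\Gamma$. We must find $x\in\{0,1\}^V$ minimizing the number $f(x)$ of violated constraints. The minimum is denoted by $\mathrm{OPT}$.

For a set $\Delta$ of predicates, an instance $\Psi$ of the general problem *Min-CSP*$(\Delta)$ is an arbitrary multiset of constraints with predicates in $\Delta$. We write $\Psi(x)$ for the number that $x$ violates, and $\mathrm{OPT}(\Psi)$ for its minimum.

**Definition 2.** Let $\Gamma_j$ be the set of predicates of arity at most $j$ that arise from predicates of $\Gamma$ by fixing the other inputs to constants. The *width* of $\Gamma$ is the least $d$ such that no predicate of $\Gamma$ is true on a whole $d$-dimensional subcube of $\{0,1\}^k$.

For example, $k$-SAT has width $k$, Not-All-Equal (NAE) $k$-SAT has width $k-1$, and parity has width $1$.

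A predicate is *conjunctive* if it is a conjunction of literals. It is *bijunctive* if it is a conjunction of clauses with at most two literals, and *affine* if it is a conjunction of linear equations over $\mathbb F_2$. Constant predicates have all three properties. A set of predicates has a property if all its members do.

*Min UnCut*, *Min 2CNF Deletion* and *Nearest Codeword* ask to minimize the number of violated disequalities $u\ne v$, clauses with at most two literals, and linear equations over $\mathbb F_2$, respectively. We call two problems *equivalent* if a $\rho$ approximation for either gives an $O(\rho)$ approximation for the other. Throughout, $\rho\ge1$ may be a nondecreasing function of the input size, which a reduction evaluates at a polynomially larger size. Algorithms run in polynomial time and may be randomized.

### 1.2 Previous work

Khanna, Sudan, Trevisan and Williamson [13] classified the approximability of Boolean Min-CSPs on general instances, refining Schaefer's dichotomy [19]. The three problems above each represent one of their classes. Min UnCut and Min 2CNF Deletion have $O(\sqrt{\log n})$ approximations [1], and no constant-factor approximation under the Unique Games Conjecture [14]. Approximating Nearest Codeword within any constant is NP-hard [4].

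For every fixed $\eta>0$, an assignment of cost at most $\mathrm{OPT}+\eta n^k$ can be found in polynomial time [5, 9]. Karpinski and Schudy [12] obtained a polynomial-time approximation scheme (PTAS) for dense instances with *fragile* constraints, which in our terms have width $1$.

Anand, Lee and Sharma [3] began the systematic study of complete instances and gave an $O(1)$ approximation for Min-2-SAT. They named the approximability of Boolean Min-CSPs on complete instances as their most important open question, and also called for characterizations in terms of the language. Anand, Lee, Mazzali and Sharma [2] then gave a quasi-polynomial-time $O(\log^6 n)$ approximation for Min-NAE-3-SAT.

The closest work is by Chae, Fan, Lee and Lee [8], who give nearly optimal characterizations for symmetric CSPs. They also use a parameter called width, and they prove hardness at width three by a reduction from general Min-2-SAT. Our theorem covers symmetric predicates too. We claim no priority for that special case, and we have not compared our bounds with theirs case by case.

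Passing to arbitrary predicates raises two difficulties.

- Width no longer determines the class of the problem. We give three predicates of equal arity and equal width that fall into three different classes.
- An algorithm has to preserve the algebraic structure of the predicates. Replacing constraints by arbitrary short clauses would erase the differences between these classes.

### 1.3 Our results

If every predicate of $\Gamma$ depends on at most one input, we can optimize each variable separately. We exclude this case from now on. For the remaining languages, the answer is governed by $\Gamma_{d-1}$, where $d$ is the width.

**Theorem 3.** *Let $\Gamma$ be a language of width $d$, and consider Complete Min-CSP$(\Gamma)$.*

1. *If $d\le2$, it has a PTAS.*

*Suppose now that $d\ge3$.*

2. *If $\Gamma_{d-1}$ is conjunctive, it has an $O(1)$ approximation and is APX-hard.*
3. *If $\Gamma_{d-1}$ is affine and bijunctive but not conjunctive, it is equivalent to Min UnCut.*
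4. *If $\Gamma_{d-1}$ is bijunctive but not affine, it is equivalent to Min 2CNF Deletion.*
5. *If $\Gamma_{d-1}$ is affine but not bijunctive, it is equivalent to Nearest Codeword.*
6. *Otherwise, let $h$ be least such that $\Gamma_h$ is neither affine nor bijunctive, so $3\le h\le d-1$. The problem has an $O(n^{d-3})$ approximation, and is NP-hard to approximate within $n^{d-h-\epsilon}$ for every $\epsilon\in(0,1)$. If $\Gamma_{h-1}$ is bijunctive, it has a matching $O(n^{d-h})$ approximation. If not, a $\rho$ approximation for Nearest Codeword gives an $O(\rho\, n^{d-h})$ approximation.*

In the very last subcase the threshold is polynomial, but we do not determine its exact exponent.

For a symmetric predicate, the width is the length of the longest run of consecutive accepted Hamming weights. Such a run borders a rejected weight. Hence $\Gamma_2$ contains a 2-clause when $d=3$, and $\Gamma_3$ contains a 3-clause when $d\ge4$. Only cases 1, 4 and 6 occur, the last with $h=3$.

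The other cases occur as well. Take a predicate $Q$ of arity $a$ and $a+1$ further inputs $z$. Accept $(x,z)$ if $z$ is all ones, or if $z$ is all zeros and $Q(x)$ holds. The resulting language has width $a+1$. The set $\Gamma_a$ contains $Q$, and up to negations each of its members is conjunctive or is a restriction of $Q$ conjoined with literals. The choices $x_1\wedge x_2$, $x_1\oplus x_2$ and $x_1\vee x_2$ for $Q$ give cases 2, 3 and 4, all at arity five and width three. The choice $x_1\oplus x_2\oplus x_3$ gives case 5.

Our algorithms build on Kipouridis' reduction from tree metrics to ultrametrics [15]. He anchors the tree at the element with the fewest disagreements. This element has so few bad partners that one can pay for every pair involving them. What remains is a simpler problem with side constraints, which he solves by *squeezing* around a black-box algorithm.

We anchor at the $k-d$ variables that jointly lie in the fewest violated constraints. From them we recover the optimum up to so few wrong variables that we can pay for every constraint containing $d$ wrong variables. This leaves a problem over $\Gamma_{d-1}$ with one side constraint. Other borrowed tools are credited where they are used.

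## 2 From complete instances to general instances

Throughout this section, $2\le d\le k$ and $\Gamma$ has width at most $d$. Our aim is the following reduction.

**Theorem 4.** *Let $1\le j\le d$.*

*(i) If $\Gamma_{j-1}$ is bijunctive, a $\rho$ approximation for Min-CSP$(\Gamma_{j-1})$ gives an $O(\rho+n^{d-j})$ approximation for Complete Min-CSP$(\Gamma)$.*

*(ii) If $\Gamma_{j-1}$ is affine, a $\rho$ approximation for Nearest Codeword gives an $O(\rho\, n^{d-j})$ approximation for Complete Min-CSP$(\Gamma)$.*

Fix an optimal assignment $x^*$. The proof has three steps.

- We restrict the search to a small Hamming ball that contains $x^*$ (Section 2.1).
- Inside this ball, we replace the input by an instance over $\Gamma_{j-1}$ (Section 2.2).
- We make a black-box algorithm respect the ball approximately (Section 2.3).

### 2.1 From all assignments to a Hamming ball

Suppose that $H\subseteq\{0,1\}^W$ misses at least one pattern on every $d$-subset of $W$, that is, its VC dimension is below $d$. Then $|H|\le(|W|+1)^{d-1}$ by Sauer's lemma [18]. Moreover, by Haussler, Littlestone and Warmuth [11], at most $(d-1)|H|$ unordered pairs in $H$ are at Hamming distance one.

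The first fact was used in [2, 3] to list the satisfying assignments of a complete instance. We combine that listing with the one-inclusion prediction rule of [11].

**Lemma 5.** *Given a complete instance of arity $d$ in which no constraint is always true, we can sample in polynomial time a list of assignments with the following property. For every fixed assignment $x$, violating $c$ constraints, with probability at least $1/2$ some list member is within Hamming distance $16d\,c^{1/d}$ of $x$.*

*Proof.* Let the instance have $n'$ variables. For a set $W$ of variables, let $H_W$ consist of the assignments to $W$ that satisfy all constraints inside $W$. Its VC dimension is below $d$. We compute it in polynomial time by adding the variables one at a time and keeping the satisfying extensions.

Join two members of $H_W$ if they differ in exactly one variable. By [11], every nonempty induced subgraph has a vertex of degree at most $2(d-1)$. Repeatedly remove the lexicographically first such vertex, directing its remaining edges away from it. This orientation depends only on $W$ and the instance, and all out-degrees are at most $2(d-1)$.

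For each $m\in\{0,\dots,n'\}$, sample a uniformly random $m$-set $M$ of variables. Extend each $a\in H_M$ to all variables by treating every $v\notin M$ separately:

- If $a$ has exactly one extension in $H_{M\cup\{v\}}$, take its value at $v$.
- If it has two, take the value of the head of the edge between them.
- If it has none, take $0$.

The list consists of all assignments obtained in this way.

If $c=0$, the choice $m=n'$ lists $x$ itself. Otherwise let $s=c^{1/d}\ge1$ and $m=\lfloor n'/(2s)\rfloor$. Call $W$ *clean* if $x|_W\in H_W$. The probability that $M$ is not clean is at most $c(m/n')^d\le1/4$. When $M$ is clean, consider the extension of $x|_M$. Its mistakes are of two kinds.

The first kind are mistakes at $v$ for which $M\cup\{v\}$ is not clean. Then some violated constraint consists of $v$ and $d-1$ variables of $M$. The expected number of such $v$ is at most
$$cd\,(m/n')^{d-1}\le ds/2^{d-1}\le s.$$

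For the second kind, $W=M\cup\{v\}$ is clean. A mistake then means that an edge in direction $v$ leaves $x|_W$. If $v$ is uniform outside $M$, then conditioned on $W$ it is uniform in $W$. So the expected number of these mistakes is at most
$$(n'-m)\,\frac{2(d-1)}{m+1}\le4(d-1)s.$$

Counting zero mistakes when $M$ is not clean, the expected total is at most $4ds$. By Markov's inequality it exceeds $16ds$ with probability at most $1/4$. A union bound finishes the proof. ∎

Applied directly with arity $k$, Lemma 5 gives radius $O(\mathrm{OPT}^{1/k})$. This is too large for our purposes when $d<k$. Anchoring gives the radius we need.

**Lemma 6.** *Let $K=(16k)^k$. We can sample in polynomial time a list that, with probability at least $1-2^{-n}$, contains an assignment whose Hamming distance $r$ from $x^*$ satisfies*
$$r^d\,n^{k-d}\le K\cdot\mathrm{OPT}.$$

*Proof.* Let $\alpha$ be a set of $k-d$ variables contained in the fewest constraints violated by $x^*$, and let $c$ be this number. Every violated constraint contains $\binom{k}{k-d}$ sets of that size. Hence
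$$c\le \mathrm{OPT}\cdot\binom{k}{k-d}\Big/\binom{n}{k-d}\le(k/n)^{k-d}\,\mathrm{OPT}.$$

Keep only the constraints containing $\alpha$, and substitute $x^*|_\alpha$ into them. This gives a complete instance of arity $d$ on $V\setminus\alpha$, in which $x^*$ violates $c$ constraints. No constraint is always true, because the width is at most $d$.

Run Lemma 5 independently $n$ times, and extend its outputs by $x^*|_\alpha$. With probability at least $1-2^{-n}$, one output has $r^d\le(16d)^dc$, which gives the bound. The algorithm tries all $O(n^{k-d})$ choices of $\alpha$ and $x^*|_\alpha$. ∎

We run the rest of the algorithm for every list member and keep the cheapest output. It therefore suffices to analyze the member given by Lemma 6. By negating variables, we may assume that it is the all-zero assignment. We identify each assignment with its set of ones, so that $x^*$ becomes a small set $X^*$.

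### 2.2 From a Hamming ball to smaller arity

For $A\subseteq S$, let $\varphi_S(A)$ be $1$ if the constraint on $S$ is violated when exactly the variables of $A$ are one, and $0$ otherwise. Thus $f(X)=\sum_S\varphi_S(X\cap S)$. For $T\subseteq S$, let $\varphi_S|_T$ be the restriction of $\varphi_S$ to subsets of $T$. It describes a constraint on $T$ with predicate in $\Gamma_{|T|}$.

Suppose that many constraints have the same restriction to $T$ and are well spread outside $T$. A small set $X$ misses most of them outside $T$, so they can be replaced by their common restriction. This resembles the sunflower rule for Hitting Set (see [10]).

**Lemma 7.** *Given integers $1\le j\le k$ and $r\ge1$, we can construct in polynomial time an instance $\Phi$ of Min-CSP$(\Gamma_{j-1})$ on $V$ such that*

*(a) $\Phi(X)\le2^{k+1}f(X)$ whenever $|X|\le r$;*

*(b) $f(X)\le\Phi(X)+O(R^jn^{k-j})$ whenever $R\ge r$ and $|X|\le R$.*

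*Proof.* Let $p=2^{2^k}$, which bounds the number of possible constraints on a given scope. For $0\le i\le j$, let
$$\tau_i=(2pr)^{j-i}\,n^{k-j}.$$

An *item* is a pair $(S,A)$ with $A\subseteq S$, $|A|<j$ and $\varphi_S(A)=1$. A *label* of size $i$ is a triple $(A,T,\psi)$, where $A\subseteq T$, $|T|=i$ and $\psi$ is a constraint on $T$. This label is *matched* by the items $(S,A)$ with $T\subseteq S$ and $\varphi_S|_T=\psi$.

We run phases $i=j-1,\dots,0$. In phase $i$, as long as some label $(A,T,\psi)$ of size $i$ is matched by more than $\tau_i$ remaining items, we remove all these items as one *group*. For each removed item we add one copy of $\psi$ to $\Phi$.

During phase $i$, every label of size $i+1$ is matched by at most $\tau_{i+1}$ remaining items. For $i+1<j$ this holds because the previous phase has ended. For $i+1=j$ it holds because a $j$-set lies in at most $n^{k-j}$ scopes.

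To prove (a), consider a group with label $(A,T,\psi)$ of size $i$, and let $v\notin T$. Every item of the group with $v\in S$ matches one of at most $p$ labels $(A,T\cup\{v\},\psi')$. There are thus at most $p\tau_{i+1}$ such items. Hence at most $rp\tau_{i+1}=\tau_i/2$ items of the group have a scope that meets $X\setminus T$. All other items satisfy $\varphi_S(X\cap S)=\psi(X\cap T)$.

So if $X$ violates $\psi$, then it violates the original constraint of at least half of the items in the group. Each $S$ occurs in at most $2^k$ items, and (a) follows.

To prove (b), let $X$ violate the constraint on $S$, and put $A=X\cap S$. There are three cases.

- We have $|A|\ge j$. There are at most $R^jn^{k-j}$ such sets $S$.
- The item $(S,A)$ was removed with a label $(A,T,\psi)$. Then $X\cap T=A$, so $X$ violates the copy of $\psi$ added for this item.
- The item $(S,A)$ was never removed. It matches the label $(A,A,\varphi_S|_A)$, so each $A\subseteq X$ accounts for at most $p\tau_{|A|}$ such items. Their total number is at most $\sum_{i<j}R^ip\tau_i=O(R^jn^{k-j})$.

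Adding the three contributions proves (b). ∎

### 2.3 From a Hamming ball to unrestricted assignments

Lemma 7(b) is useful only for small sets, whereas a black box may return a large one. For bijunctive predicates we compute a lower and an upper bound for each variable, and squeeze the optimum between them as in [15]. The bounds come from random thresholding, similar to the preprocessing step of [3].

**Lemma 8.** *Suppose that $\Gamma_{j-1}$ is bijunctive and that Min-CSP$(\Gamma_{j-1})$ has a $\rho$ approximation. Given an instance $\Phi$ of this problem and a number $r\ge|X^*|$, we can find $X$ with $|X|\le4r$ and $\Phi(X)\le O(\rho)\,\Phi(X^*)$.*

*Proof.* Write each constraint as a conjunction of $O(1)$ clauses with at most two literals. The resulting formula $\Phi'$ satisfies $\Phi\le\Phi'\le O(1)\cdot\Phi$ on every assignment. For $z\in[0,1]^V$, put $z(v)=z_v$ and $z(\neg v)=1-z_v$. Solve the linear program
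$$\min\ \sum_{C\in\Phi'}\max\Big\{0,\ 1-\sum_{\ell\in C}z(\ell)\Big\}\qquad\text{subject to}\quad z\in[0,1]^V,\ \ \sum_vz_v\le r.$$
Its value is at most $\Phi'(X^*)$.

For $\theta\in[1/4,1/2]$, force a literal $\ell$ to be false if $z(\ell)<\theta$, and true if $z(\ell)>1-\theta$. These requirements are consistent. Call a clause *exposed* if it has a literal forced false and none forced true.

A clause $\ell_1\vee\ell_2$ with $z(\ell_1)\le z(\ell_2)$ is exposed only if $z(\ell_1)<\theta\le1-z(\ell_2)$. A unit clause $\ell$ is exposed only if $z(\ell)<\theta$. So for uniform $\theta$, each clause is exposed with probability at most four times its term in the objective. By trying the $O(n)$ essentially different thresholds, we find one that exposes at most $4\Phi'(X^*)$ clauses.

Squeeze $X^*$ by giving all forced variables their forced values. A clause that becomes violated must be exposed. The squeezed assignment therefore violates at most $5\Phi'(X^*)=O(\Phi(X^*))$ constraints of $\Phi$.

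Substituting the forced values into $\Phi$ gives another instance over $\Gamma_{j-1}$. Running the black box on it yields $X$ with $\Phi(X)\le O(\rho)\,\Phi(X^*)$. Every $v\in X$ has $z_v\ge\theta\ge1/4$, so $|X|\le4r$. ∎

For affine predicates we use the known self-improvement of Nearest Codeword instead. Appendix A recalls its proof.

**Lemma 9** (see [4]). *For every fixed $d$, a $\rho$ approximation for Nearest Codeword gives a $\rho^{1/d}$ approximation for it.*

*Proof of Theorem 4.* Let $r=\lfloor(K\cdot\mathrm{OPT}/n^{k-d})^{1/d}\rfloor$. There are $O(n)$ possible values of $r$, and we try them all. By Lemma 6, $|X^*|\le r$. If $r=0$, the all-zero assignment is optimal. Otherwise
$$r^dn^{k-d}=\Theta(\mathrm{OPT})\qquad\text{and}\qquad r^jn^{k-j}\le K\,n^{d-j}\,\mathrm{OPT}.\tag{1}$$
Construct $\Phi$ by Lemma 7. Part (a) gives $\Phi(X^*)=O(\mathrm{OPT})$.

For (i), take the set $X$ from Lemma 8. Lemma 7(b) with $R=4r$, together with (1), gives $f(X)=O(\rho+n^{d-j})\,\mathrm{OPT}$.

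For (ii), write each constraint of $\Phi$ as at most $k$ linear equations. For every variable $v$, add $\lambda=r^{d-1}n^{k-d}$ copies of the equation $x_v=0$. The set $X^*$ violates at most $k\Phi(X^*)+\lambda r=O(\mathrm{OPT})$ equations. With $\sigma=\rho^{1/d}$, Lemma 9 yields $X$ such that
$$\Phi(X)+\lambda|X|=O(\sigma)\,\mathrm{OPT}.$$
By (1), $\mathrm{OPT}=O(\lambda r)$, so $|X|=O(\sigma r)$. Lemma 7(b) and (1) now give
$$f(X)=O(\sigma+\sigma^jn^{d-j})\,\mathrm{OPT}=O(\rho\, n^{d-j})\,\mathrm{OPT}.\qquad∎$$

## 3 From a constant factor to an approximation scheme

For width at most two, Theorem 4 already gives a constant factor. To improve on it, we use the fact that $f$ is nearly quadratic inside the ball. Completeness makes the quadratic part equal to a constant matrix plus a correction whose rows indexed by $X^*$ have small total norm. A few sampled rows then estimate their sum well. This last step is Maurey's sampling argument, used algorithmically as in Barman [6].

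**Theorem 10.** *If $\Gamma$ has width at most two, then Complete Min-CSP$(\Gamma)$ has a PTAS.*

*Proof.* Apply Lemma 6 with $d=2$, and guess $r=|X^*|$ by trying all values. Extend $f$ to the multilinear polynomial $f(x)=\sum_Ta_T\prod_{v\in T}x_v$, where
$$a_T=\sum_{S\supseteq T}\ \sum_{A\subseteq T}(-1)^{|T\setminus A|}\varphi_S(A).$$
Let $\Pi=\{x\in[0,1]^V:\sum_vx_v=r\}$. Since $|a_T|\le2^{|T|}n^{k-|T|}$, the terms of degree $i$ have total absolute value at most $(2r)^in^{k-i}/i!$ on $\Pi$. As $r\le n$, the terms of degree at least two contribute at most $5r^2n^{k-2}$. Those of degree at least three contribute at most $3r^3n^{k-3}$.

We first move to a cheap center. Let $Y$ consist of the $r$ variables with the smallest coefficients $a_v$. Then $f(Y)\le\mathrm{OPT}+10r^2n^{k-2}$, and $Y$ is within distance $2r$ of $X^*$. Negate variables so that $Y$ becomes the all-zero assignment. Redefine $X^*$, $r$, $\varphi_S$, $a_T$ and $\Pi$ accordingly, guessing $r$ again. We now have
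$$r^2n^{k-2}=O(\mathrm{OPT})\qquad\text{and}\qquad f(\emptyset)=O(\mathrm{OPT}).\tag{2}$$

Fix a small $\delta>0$. If $r\le1/\delta$, we find $X^*$ by enumeration. If $r\ge\delta n$, the additive scheme of [5, 9] with $\eta=\delta^3$ has error $O(\delta)\,\mathrm{OPT}$ by (2). So assume that $1/\delta<r<\delta n$.

The coefficient $a_{uv}$ is a sum of $w=\binom{n-2}{k-2}$ terms
$$\varphi_S(\{u,v\})-\varphi_S(\{u\})-\varphi_S(\{v\})+\varphi_S(\emptyset).$$
Call $S$ *tight at* $u\in S$ if $\varphi_S(\emptyset)=1$ or $\varphi_S(\{u\})=1$. Let $t_u$ be the number of sets tight at $u$. If $S$ is tight at neither $u$ nor $v$, the width bound forces $\varphi_S(\{u,v\})=1$, so the term equals $1$.

Start with the zero matrix $B$. For every term different from $1$, choose a variable of the pair at which $S$ is tight, say $u$, and add the term minus one to $B_{uv}$. Then
$$a_{uv}=w+B_{uv}+B_{vu},\qquad|B_{uv}|\le3w,\qquad\sum_v|B_{uv}|\le3k\,t_u.$$
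In particular, the row $B_u$ satisfies $\|B_u\|_2^2\le9kw\,t_u$.

We have $t_u\le a_u+2\sum_{S\ni u}\varphi_S(\emptyset)$ and $\sum_{u\in X^*}a_u\le\mathrm{OPT}+5r^2n^{k-2}$. By (2),
$$\sum_{u\in X^*}t_u\le\mathrm{OPT}+5r^2n^{k-2}+2k\,f(\emptyset)=O(\mathrm{OPT}),$$
and therefore
$$\sum_{u\in X^*}\|B_u\|_2^2=O(n^{k-2}\,\mathrm{OPT}).\tag{3}$$

Let $a=(a_v)_{v\in V}$ and $g(x)=a\cdot x+x^\top Bx$. On $\Pi$ we have $\|x\|_2^2\le r$, and the quadratic part of $f$ equals $w(r^2-\|x\|_2^2)/2+x^\top Bx$. Hence, for all $x\in\Pi$,
$$\big|f(x)-f(\emptyset)-wr^2/2-g(x)\big|\le wr/2+3r^3n^{k-3}\le4\delta r^2n^{k-2}=O(\delta)\,\mathrm{OPT}.\tag{4}$$

It remains to compete with $g(x^*)$. Let $\mu=B^\top x^*=\sum_{u\in X^*}B_u$ and $q=\lceil\delta^{-2}\rceil$. For independent uniform $u_1,\dots,u_q\in X^*$, the vector $\hat\mu=(r/q)\sum_iB_{u_i}$ has mean $\mu$, and
$$\mathbb E\,\|\hat\mu-\mu\|_2^2\le\frac rq\sum_{u\in X^*}\|B_u\|_2^2.$$
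By (2) and (3), some tuple has $\sqrt r\,\|\hat\mu-\mu\|_2=O(\delta)\,\mathrm{OPT}$. We try all $n^q$ tuples. For each, we minimize over $\Pi$ the function
$$G(x)=(a+\hat\mu)\cdot x+\max_{x'\in\Pi}\,(B^\top x-\hat\mu)\cdot x'.$$
Dualizing the inner maximum turns this into a linear program of polynomial size.

Choosing $x'=x$ shows that $G(x)\ge g(x)$. By Cauchy–Schwarz, $G(x^*)\le g(x^*)+2\sqrt r\,\|\hat\mu-\mu\|_2$. For the right tuple, the minimizer $\hat x$ thus has $g(\hat x)\le g(x^*)+O(\delta)\,\mathrm{OPT}$. By (4), $f(\hat x)\le(1+O(\delta))\,\mathrm{OPT}$.

Finally, $f$ is multilinear, so we can round the coordinates of $\hat x$ one at a time without increasing $f$. ∎

## 4 Hardness

Now let $d$ be exactly the width of $\Gamma$. We embed general instances over $\Gamma_j$, for $j<d$, into complete instances.

Padding with many dummies is a familiar device; see [3, 15], and [8] for the symmetric case of width three. With the dummies set to zero, a constraint with at most $j$ original variables can simulate a member of $\Gamma_j$. A constraint with fewer than $d$ original variables can also be switched off. The constraints with at least $d$ original variables are too few to matter.

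For an arbitrary language we first need a way to fix the dummies. Call $\Gamma$ *self-complementary* if negating all inputs never changes the value of any of its predicates.

**Lemma 11.** *There is a complete instance over $\Gamma$, on a constant number $L>k$ of variables, whose satisfying assignments are exactly the all-zero assignment and, if $\Gamma$ is self-complementary, the all-one assignment.*

*Proof.* Take a large even $L$. Give each $k$-set an independent uniform predicate among those of $\Gamma$ that accept the all-zero input. Put $\gamma=1/|\Gamma|$.

Some predicate of $\Gamma$ accepts a point and rejects one of its neighbors. By closure under negations and permutations, the random predicate rejects any given unit vector with probability at least $\gamma$. So an assignment with $i$ ones, $1\le i\le L/2$, satisfies the instance with probability at most $(1-\gamma)^{i\binom{L/2}{k-1}}$. There are at most $L^i$ such assignments, and the resulting sum over $i$ tends to zero as $L$ grows.

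If $\Gamma$ is self-complementary, taking complements rules out all other nonconstant assignments. Otherwise, some predicate of $\Gamma$ accepts the all-zero input and rejects the all-one input. The probability that any assignment with more than $L/2$ ones survives is then at most $2^L(1-\gamma)^{\binom{L/2}{k}}$. This also tends to zero, because $k\ge2$. ∎

**Lemma 12.** *Let $1\le j\le d-1$. Let $\Psi$ be an instance of Min-CSP$(\Gamma_j)$ with $m$ constraints of positive arity, and let $N\ge4km$ be an integer. In deterministic time polynomial in $m$ and $N$, we can construct a complete instance over $\Gamma$ with $n=O(mN)$ variables such that*

*(a) $\mathrm{OPT}\le N^{k-j}\,\mathrm{OPT}(\Psi)+O(m^kN^{k-d})$;*

*(b) from any assignment of cost $c$ we can compute $x$ with $(1-2km/N)\,N^{k-j}\,\Psi(x)\le c$.*

*Proof.* Let $U$ be the set of variables occurring in $\Psi$, so $|U|\le km$. For each constraint of $\Psi$, take one gadget from Lemma 11. The gadgets share one variable $z_0$ and are otherwise disjoint. Replace every gadget variable $z$ by $N$ dummies $(z,1),\dots,(z,N)$, called its copies. On $U$ and the dummies we place three types of constraints.

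1. Every gadget constraint is imposed on all $N^k$ choices of one copy of each of its variables.
2. Let $\psi$ be a constraint of $\Psi$ with scope $T$ of size $i\le j$. Choose a predicate of $\Gamma$ that gives $\psi$ when its last $k-i$ inputs are zero. Choose distinct variables $z_1,\dots,z_{k-i}\ne z_0$ in the gadget of $\psi$. For each $t\in\{1,\dots,N\}^{k-j}$, apply the predicate to $T$ and the dummies $(z_b,t_{\min\{b,k-j\}})$, $1\le b\le k-i$.
3. Let $S$ be any other $k$-set. If $|S\cap U|\le d-1$, give it a constraint that holds whenever its dummies are zero. One exists because some predicate is true on a subcube of dimension $d-1$. Otherwise give it an arbitrary constraint.

Since $1\le i\le j<k$, the scopes of types 1 and 2 are all distinct. The instance is therefore well defined and complete.

For (a), take an optimal assignment of $\Psi$ and set all dummies to zero. Type 1 costs nothing, type 2 costs $N^{k-j}\,\mathrm{OPT}(\Psi)$, and type 3 costs at most $|U|^dn^{k-d}=O(m^kN^{k-d})$.

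For (b), if $c\ge mN^{k-j}$ then any $x$ will do, so assume the opposite. If $\Gamma$ is self-complementary, complement the assignment if necessary so that at least half the copies of $z_0$ are zero. This does not change the cost. Let $x$ be the restriction of the assignment to $U$.

Pick one copy of each gadget variable, uniformly and independently. The chosen values violate some gadget constraint with probability at most $c/N^k\le m/N$.

Fix a gadget variable $z\ne z_0$. By Lemma 11, a violation occurs whenever the copy of $z$ is one, provided in the self-complementary case that the copy of $z_0$ is zero. Thus at most a $2m/N$ fraction of the copies of $z$ are one.

For uniform $t$, each dummy in a constraint of type 2 is a uniform copy of its variable. So for every $\psi$, at least a $1-2km/N$ fraction of its $N^{k-j}$ constraints have only zero dummies. If $x$ violates $\psi$, all of these are violated. ∎

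We also need the following special case of the classification for general instances. Appendix A derives it in our conventions.

**Lemma 13** ([13, 19]). *If $\Gamma_j$ is conjunctive, Min-CSP$(\Gamma_j)$ has an $O(1)$ approximation. Otherwise it is equivalent to Min UnCut if $\Gamma_j$ is affine and bijunctive, to Min 2CNF Deletion if it is only bijunctive, and to Nearest Codeword if it is only affine. If it is neither, deciding satisfiability is NP-hard.*

*Proof of Theorem 3.* Case 1 is Theorem 10.

In cases 2–5, the algorithms follow from Theorem 4 with $j=d$ and from Lemma 13. For the converse, let $\Psi$ be an instance over $\Gamma_{d-1}$, with constant constraints discarded. If $\Psi$ is satisfiable, we solve it by 2-SAT or Gaussian elimination. Otherwise $\mathrm{OPT}(\Psi)\ge1$, and we apply Lemma 12 with $j=d-1$ and $N$ a large constant times $m^k/\epsilon$. A $\rho$ approximation for the complete instance then gives a $(1+\epsilon)\rho$ approximation for $\Psi$. Together with Lemma 13, this proves cases 3–5.

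For case 2, it remains to show that Min-CSP$(\Gamma_2)$ is APX-hard. Take $P\in\Gamma$ that depends on at least two inputs, and let $i$ be one of them. The difference $P|_{x_i=1}-P|_{x_i=0}$ is not constant, since otherwise $P$ would be a literal. It therefore changes along some edge of the cube. This gives a member of $\Gamma_2$ that depends on both of its inputs. Being conjunctive, it is a conjunction of two literals.

Given a Max Cut instance with edge set $E$, introduce the constraints $u\wedge\neg v$ and $\neg u\wedge v$ for each edge $uv$. A cut of size $s$ has cost $2|E|-s$. The maximum cut has size at least $|E|/2$, so a $1+\epsilon$ approximation gives a cut of at least $1-3\epsilon$ times the maximum size. Max Cut is APX-hard [16], which proves case 2.

In case 6, we have $h\ge3$ because every binary predicate is bijunctive. By minimality of $h$, the set $\Gamma_{h-1}$ is affine or bijunctive. The upper bounds follow from Theorem 4 with $j=3$ and with $j=h$, using the $O(\sqrt{\log n})$ approximation of [1] in part (i).

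For the lower bound, apply Lemma 12 with $j=h$ and $N=m^{\lceil3k/\epsilon\rceil}$, where we may assume that $m$ is large. If $\Psi$ is unsatisfiable, every assignment costs at least $N^{k-h}/2$. If $\Psi$ is satisfiable, an $n^{d-h-\epsilon}$ approximation returns an assignment of cost
$$O\big((mN)^{d-h-\epsilon}\,m^kN^{k-d}\big)=O\big(m^{2k}N^{k-h-\epsilon}\big)<N^{k-h}/2.$$
It therefore decides the satisfiability of $\Psi$, which is NP-hard by Lemma 13. ∎

**Corollary 14.** *Consider complete instances with arbitrary nontrivial constraints of arity $k$. For $k=2$ there is a PTAS. For $k=3$ the problem is equivalent to Min 2CNF Deletion, and so has an $O(\sqrt{\log n})$ approximation. For $k\ge4$ it has an $O(n^{k-3})$ approximation and is NP-hard to approximate within $n^{k-3-\epsilon}$. The same holds for complete Min-$k$-SAT and complete Min-NAE-$(k+1)$-SAT.*

*Proof.* All three languages have width $k$. For $k=3$, the set $\Gamma_2$ contains a 2-clause, so case 4 applies. For $k\ge4$, the set $\Gamma_3$ contains a 3-clause, so case 6 applies with $h=3$. ∎

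## References

[1] A. Agarwal, M. Charikar, K. Makarychev, Y. Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. STOC 2005.

[2] A. Anand, E. Lee, D. Mazzali, A. Sharma. Min-CSPs on complete instances II: Polylogarithmic approximation for Min-NAE-3-SAT. APPROX/RANDOM 2025. arXiv:2504.19051.

[3] A. Anand, E. Lee, A. Sharma. Min-CSPs on complete instances. SODA 2025. arXiv:2410.19066.

[4] S. Arora, L. Babai, J. Stern, Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. *J. Comput. Syst. Sci.* 54, 1997.

[5] S. Arora, D. Karger, M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *J. Comput. Syst. Sci.* 58, 1999.

[6] S. Barman. Approximating Nash equilibria and dense bipartite subgraphs via an approximate version of Carathéodory's theorem. STOC 2015.

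[7] E. Böhler, S. Reith, H. Schnoor, H. Vollmer. Bases for Boolean co-clones. *Inf. Process. Lett.* 96, 2005.

[8] Y. Chae, C. Fan, D. Lee, E. Lee. Min-CSPs on complete instances III: Nearly optimal characterizations of approximation for symmetric CSPs. arXiv:2611.13635, 2026.

[9] A. Frieze, R. Kannan. Quick approximation to matrices and applications. *Combinatorica* 19, 1999.

[10] J. Flum, M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.

[11] D. Haussler, N. Littlestone, M. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. *Inf. Comput.* 115, 1994.

[12] M. Karpinski, W. Schudy. Linear time approximation schemes for the Gale–Berlekamp game and related minimization problems. STOC 2009.

[13] S. Khanna, M. Sudan, L. Trevisan, D. Williamson. The approximability of constraint satisfaction problems. *SIAM J. Comput.* 30, 2001.

[14] S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.

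[15] E. Kipouridis. Fitting tree metrics with minimum disagreements. ESA 2023. arXiv:2307.16066.

[16] C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43, 1991.

[17] E. Post. *The Two-Valued Iterative Systems of Mathematical Logic*. Princeton University Press, 1941.

[18] N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A* 13, 1972.

[19] T. Schaefer. The complexity of satisfiability problems. STOC 1978.

## A From general instances to the three standard problems

Both lemmas proved here are known. We give the arguments so that the reader can check them under our conventions.

*Proof of Lemma 9.* The indicator vectors of the violated equations form an affine space $a+C\subseteq\mathbb F_2^m$, where $C$ is linear. Nearest Codeword is exactly the problem of finding a vector of minimum weight in such a space. Let $y^*$ be an optimal vector.

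Consider the affine space of $m\times m$ matrices $M$ for which there is $y\in a+C$ such that each row $i$ lies in $y_ia+C$. It contains $y^*(y^*)^\top$, which has weight $|y^*|^2$. The black box thus finds $M$ of weight at most $\rho|y^*|^2$, and linear algebra recovers a corresponding $y$.

The vector $y$ and the rows with $y_i=1$ all lie in $a+C$. If the lightest of them has weight $s$, then $M$ has weight at least $s^2$. Hence $s\le\sqrt\rho\,|y^*|$. Iterating $\lceil\log_2d\rceil$ times proves the lemma. ∎

*Proof of Lemma 13.* For the algorithms, replace each constraint by $O(1)$ literals, clauses or equations, as appropriate. This changes all costs by at most a constant factor. An instance of literals is solved variable by variable. A predicate that is both affine and bijunctive is a conjunction of equations in at most two variables [7]. Such equations reduce to Min UnCut: add a variable representing zero, and replace each equality by two disequalities through a fresh variable.

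For the converse, say that $\Gamma_j$ *defines* a predicate if the predicate is an existentially quantified conjunction of constraints over $\Gamma_j$. Replace each constraint of an instance by a fixed definition, with fresh quantified variables. This preserves satisfiability and multiplies the optimum by at most a constant. Restricting any assignment to the original variables does not increase its cost.

Let $R\in\Gamma_j$ be a non-conjunctive predicate of least arity. Fixing its first input to $0$ and to $1$ gives two conjunctive predicates. Their accepted sets are distinct nonempty subcubes, since otherwise $R$ would be conjunctive. So their projections differ on some coordinate $i$. The projection of $R$ onto coordinates $1$ and $i$ is then an equality, a disequality or a 2-clause.

Using negations, and two implications in the last case, $\Gamma_j$ defines both equality and disequality. In particular, repeated variables can be simulated in definitions. The set $\Gamma_j$ also contains both literals, as restrictions of the nonconstant predicate $R$ and its negated versions.

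By Post's classification [17, 7], exactly four sets of predicates contain equality, disequality and both literals and are closed under definitions. They consist of the predicates that are both affine and bijunctive, the bijunctive predicates, the affine predicates, and all predicates. In the four non-conjunctive cases of the lemma, $\Gamma_j$ therefore defines disequality, all 2-clauses, all equations in at most three variables, and all 3-clauses, respectively.

Finally, a long equation can be split into a chain of equations in at most three variables, using fresh variables. The least number of violations in the chain is one if the long equation is violated, and zero otherwise. This gives the reductions from Min UnCut, Min 2CNF Deletion, Nearest Codeword and 3-SAT. ∎
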